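\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\proj}{\mbox{proj-}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
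\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Realizing tilting complexes over endomorphism rings in triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugas has shown that an approximation triangle in an algebraic triangulated category gives a pair of derived equivalent endomorphism rings, by way of a tilting complex of length $1$. We prove that \emph{every} graded tilting complex over the graded endomorphism ring of an object, whatever its length, is realized by another object of the category, and we allow the category to be topological. In particular, the graded endomorphism algebras of perfect complexes over a fixed symmetric algebra form a class that is closed under derived equivalence. So do the stable endomorphism rings of rigid Cohen-Macaulay modules over an isolated hypersurface singularity. We also show that the hypothesis on the category cannot be removed: there are Krull-Schmidt triangulated categories, linear over any prescribed field, in which both conclusions of Dugas's theorem fail.
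\end{abstract}

\maketitle

\section{Introduction}

A theorem of Dugas \cite[Theorem 4.1]{Du}, modelled on work of Hu and Xi on almost split sequences \cite{HX}, produces derived equivalences from triangles. Suppose that
$$X \stackrel{f}{\longrightarrow} M' \stackrel{g}{\longrightarrow} Y \stackrel{h}{\longrightarrow} \Sigma X$$
is a triangle in an algebraic Krull-Schmidt triangulated category $\C$, in which $f$ and $g$ are approximations by the shifts of an object $M$. Then $M\oplus X$ and $M \oplus Y$ have derived equivalent endomorphism rings in the orbit category $\tC = \C/\Sigma$. The same is true in $\C$, once $M$ is enlarged to contain $M'$.

Several related results are now available. Hu, Koenig and Xi \cite{HKX} treat Yoneda algebras. Chen and Hu \cite{CH} allow longer approximation sequences and arbitrary triangulated categories, but obtain equivalences between quotients of the endomorphism rings by ideals of ghosts and coghosts. Pan, Peng and Zhang \cite{PPZ} consider the corresponding dg-algebras. In these constructions the tilting complex is the sum of a stalk complex and a single approximation sequence. Going in another direction, August \cite{Au} iterates Dugas's construction to reach the entire derived equivalence class of the endomorphism algebra of a rigid object. This requires $\C$ to be $2$-periodic and $2$-Calabi-Yau with finitely many maximal rigid objects, so that all tilting complexes are accessible by mutation.

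Two questions remain: which tilting complexes correspond to objects of $\C$, and is it necessary for $\C$ to have a model? We answer both. Let $\C$ be any idempotent complete topological (for instance, algebraic) triangulated category, and let $U \in \C$.
\begin{itemize}
\item For \emph{every} graded tilting complex $T$ over $\End_{\tC}(U)$ there is an object $V$ with $\End_{\tC}(V) \cong \End(T)$ and $\thick(V) = \thick(U)$. There is also a version for $\End_{\C}(U)$ (Theorem \ref{main}). Dugas's theorem is a special case, and we recover its ungraded half under hypotheses on two shifts of $M$ instead of all of them (Corollary \ref{triangle}).
\item If $\C$ is algebraic over a field and $\End_{\tC}(U)$ is finite-dimensional, then every algebra derived equivalent to $\End_{\tC}(U)$ is of the form $\End_{\tC}(V)$ (Theorem \ref{closed}).
\item In a general Krull-Schmidt triangulated category both halves of Dugas's theorem are false (Theorem \ref{counter}). Thus the passage to quotient rings in \cite{CH} cannot be avoided, even under Dugas's stronger hypotheses.
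\end{itemize}

The first result rests on regarding $\thick(U)$ as a deformation of the homotopy category of graded projective $\End_{\tC}(U)$-modules. This viewpoint is borrowed from Pstr\k{a}gowski's synthetic spectra \cite{Ps}, and the principle that tilting complexes lift along deformations goes back to Rickard \cite{Ri3}. The counterexamples extend the method by which Muro, Schwede and Strickland \cite{MSS} triangulate the category of free $\Z/4$-modules.

Section 2 fixes our terminology for graded tilting complexes and states Dugas's theorem. In Section 3 we set up the deformation and prove the lifting results that we need. The main theorem is proved in Section 4 and applied to symmetric algebras and hypersurfaces in Section 5. Section 6, which contains the counterexamples, uses only the axioms of a triangulated category. We close with the consequences for dg-algebras.

\vspace{2mm}
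Modules are right modules, maps are composed from right to left, and differentials have degree $1$. The suspension of $\C$ is written $\Sigma$ and, as in \cite{Du}, is taken to be an automorphism. We also apply $\Sigma$ termwise to complexes of objects of $\C$. This must be distinguished from the shift of complexes, which is written $[1]$, as is the suspension in our auxiliary categories. We call $\C$ \emph{topological} if it is triangle equivalent to the homotopy category of a stable $\infty$-category. Algebraic triangulated categories are topological, and Krull-Schmidt categories are idempotent complete.

\section{Background on tilting}

A complex $T \in K^b(\proj \Lambda)$ is a \emph{tilting complex} if $\Hom(T,T[p]) = 0$ for $p \neq 0$ and $\thick(T) = K^b(\proj\Lambda)$. By Rickard's theorem \cite{Ri1}, the rings derived equivalent to $\Lambda$ are exactly the endomorphism rings $\End_{K(\Lambda)}(T)$ of tilting complexes. If $\Lambda$ is $\Z$-graded, a \emph{graded tilting complex} is a bounded complex of finitely generated graded projective modules, with differentials homogeneous of degree $0$, which is a tilting complex when the grading is forgotten. Its endomorphism ring is then graded.

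Let $\C$ be an idempotent complete triangulated category. The orbit category $\tC$ has morphism groups $\tC(X,Y) = \bigoplus_{q} \C(X,\Sigma^q Y)$. For $U \in \C$ we put
$$\Lambda = \End_{\tC}(U), \qquad \U = \gen{U} = \add\{\Sigma^q U \mid q \in \Z\}, \qquad \K = K^b(\U).$$
The functor $\tC(U,-)$ identifies $\U$ with the category of finitely generated graded projective $\Lambda$-modules, and $\Sigma$ with the grading shift. Likewise $\C(U,-)$ identifies $\add(U)$ with $\proj\End_{\C}(U)$. We make these identifications without comment. For $T,T' \in \K$ let
$$H^{p,q}(T,T') = \K(T,\Sigma^q T'[p]),$$
so that $\Hom_{K(\Lambda)}(T,T'[p]) = \bigoplus_q H^{p,q}(T,T')$.

\begin{lemma}\label{gradedtilt}
A complex $T \in \K$ is a graded tilting complex over $\Lambda$ if and only if $H^{p,q}(T,T) = 0$ for all $p \neq 0$ and all $q$, and $\thick\{\Sigma^q T \mid q \in \Z\} = \K$.
\end{lemma}

\noindent{\it Proof.}
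Only the generation conditions need to be compared. If the $\Sigma^qT$ generate $\K$, forgetting the grading gives $\Lambda \in \thick(T)$. Conversely, suppose that $\Lambda \in \thick(T)$ in $K^b(\proj\Lambda)$. A complex of graded modules receiving no nonzero map from any $\Sigma^qT[p]$ receives no ungraded map from any $T[p]$, and so is acyclic. Hence the $\Sigma^q T$ are compact generators of the derived category of graded modules. They therefore generate its subcategory $\K$ of compact objects as a thick subcategory. $\Box$\\

For subcategories $\mathcal{A},\mathcal{B}$ of a triangulated category, $\mathcal{A} * \mathcal{B}$ consists of the middle terms of triangles $A \to Z \to B \to A[1]$ with $A \in \mathcal{A}$ and $B \in \mathcal{B}$. We will use the following standard fact twice.

\begin{lemma}[{\cite[Theorem 4.3.2]{Bo}, \cite[Proposition 2.8]{IY}}]\label{silting}
Let $\mathcal{M} = \add \mathcal{M}$ generate an idempotent complete triangulated category as a thick subcategory, and suppose $\Hom(\mathcal{M},\mathcal{M}[j]) = 0$ for $j>0$. Then each object lies in $\mathcal{M}[-l] * \mathcal{M}[-l+1] * \cdots * \mathcal{M}[l]$ for some $l$.
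\end{lemma}

Here is the theorem that we intend to extend.

\begin{therm}[Dugas \cite{Du}]\label{dugas}
Let $\C$ be algebraic and Krull-Schmidt, and let $X \stackrel{f}{\to} M' \stackrel{g}{\to} Y \stackrel{h}{\to} \Sigma X$ be a triangle with $M' \in \gen{M}$. Assume that $f$ is a left and $g$ a right $\gen{M}$-approximation; equivalently,
\begin{equation}\label{approx}
\C(h,\Sigma^iM) = 0 = \C(\Sigma^iM,h) \quad \mbox{for all } i \in \Z.
\end{equation}
Then
\begin{enumerate}
\item $\End_{\tC}(M \oplus X)$ and $\End_{\tC}(M \oplus Y)$ are derived equivalent;
\item $\End_{\C}(M'' \oplus X)$ and $\End_{\C}(M'' \oplus Y)$ are derived equivalent for any $M'' \in \gen{M}$ with $M' \in \add(M'')$.
\end{enumerate}
\end{therm}

\section{Technical preparations for topological triangulated categories}

Throughout this section $\C$ is idempotent complete and topological, and $U$, $\U$, $\K$ are as above. In general there is no functor $\K \to \C$ taking a complex to its ``total object''. Instead we use a category that maps to both. Its construction is a variant of the one in \cite{Ps}, and the functor $W$ below is a weight complex functor in the sense of \cite{Bo,So}. We include a proof, after which all arguments up to Section 7 take place in triangulated categories.

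\begin{propos}\label{deform}
There are an idempotent complete triangulated category $\cS$, a fully faithful additive functor $\nu : \U \to \cS$, a triangle auto-equivalence $\Phi$ of $\cS$, and triangle functors
$$R : \cS \to \C, \qquad W : \cS \to \K, \qquad I : \K \to \cS,$$
with $I$ right adjoint to $W$, having the following properties. We write $\Theta = \Phi^{-1}[1]$.
\begin{itemize}
\item[(S1)] $\cS = \thick(\nu\,\U)$, the functors $R\nu$ and $W\nu$ are isomorphic to the inclusions of $\U$, and $\Phi\nu \cong \nu\Sigma$, $R\Phi \cong \Sigma R$, $W\Phi \cong \Sigma W$.
\item[(S2)] For $P,Q \in \U$, the group $\cS(\nu P,\nu Q[j])$ vanishes if $j>0$, and $R$ maps it bijectively to $\C(P,\Sigma^jQ)$ if $j \leq 0$.
\item[(S3)] For $S \in \cS$ there is a triangle $\Theta S \stackrel{\theta}{\to} S \stackrel{\eta}{\to} IWS \to \Theta S[1]$, where $\eta$ is the unit and $R\theta$ is invertible.
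\item[(S4)] For $E \in \K$ there is a triangle $\Sigma^{-1}E[2] \to WIE \stackrel{\varepsilon}{\to} E \to \Sigma^{-1}E[3]$, where $\varepsilon$ is the counit.
\end{itemize}
\end{propos}

\noindent{\it Proof.}
For a small additive $\infty$-category $\mathbf{A}$, let $\cP(\mathbf{A})$ be the stable $\infty$-category of additive functors from $\mathbf{A}^{\mathrm{op}}$ to spectra. We recall its basic properties (see \cite[\S C.1.5]{SAG} and \cite{So}). The Yoneda embedding lifts to a fully faithful functor $\nu : \mathbf{A} \to \cP(\mathbf{A})$ whose values are pointwise connective. The mapping spectrum $\map(\nu P,F)$ is $F(P)$, and the $\nu P$ are compact generators. Restriction along $\nu$ is an equivalence from colimit-preserving functors $\cP(\mathbf{A}) \to \mathbf{D}$ to additive functors $\mathbf{A} \to \mathbf{D}$, for any presentable stable $\mathbf{D}$. If $\mathbf{A}$ is an ordinary idempotent complete category, then $\cP(\mathbf{A})$ is the derived $\infty$-category of $\mathbf{A}$-modules, and its compact objects form $K^b(\mathbf{A})$.

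We may assume that $\C = \thick(U)$ is the homotopy category of a small stable $\infty$-category $\mathbf{C}$. Let $\bU \subseteq \mathbf{C}$ be the full subcategory on the objects of $\U$, so that $\nu Q = \tau_{\geq 0}\map_{\mathbf{C}}(-,Q)$. The inclusion of $\bU$, the projection $\bU \to \U$ and the suspension of $\bU$ extend to colimit-preserving functors
$$R : \cP(\bU) \to \mathrm{Ind}(\mathbf{C}), \qquad W : \cP(\bU) \to \cP(\U), \qquad \Phi : \cP(\bU) \to \cP(\bU).$$
The right adjoint $I$ of $W$ is restriction along $\bU \to \U$, and it also preserves colimits. Let $\cS$ be the homotopy category of the compact objects of $\cP(\bU)$. Then (S1) holds by the universal property. Moreover (S2) holds because $\map(\nu P,\nu Q)$ is connective and both $\nu$ and $R\nu$ are fully faithful on $\bU$.

The unit $\nu Q \to IW\nu Q$ is the projection of $\tau_{\geq 0}\map_{\mathbf{C}}(-,Q)$ onto its $\pi_0$. Its fibre is
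$$\tau_{\geq 1}\map_{\mathbf{C}}(-,Q) \simeq \nu(\Sigma^{-1}Q)[1],$$
naturally in $Q$. By the universal property, the fibre of $\eta$ is $\Theta$. This gives the triangle in (S3). It also shows that $IW\nu Q$ is compact, so that $I$ restricts to a functor $\K \to \cS$. For $P \in \U$, the map $\theta[-1] : \nu\Sigma^{-1}Q \to \nu Q[-1]$ is sent to a bijection by $\cS(\nu P,-)$, since $\tau_{\geq 1} \to \tau_{\geq 0}$ is bijective on $\pi_1$. By (S2), $R\theta[-1]$ is then a map in $\U$ which every $\C(P,-)$ sends to a bijection. So $R\theta$ is invertible at each $\nu Q$, and hence on all of $\cS$.

Finally, let $\Psi$ be the fibre of the counit $WI \to 1$. Since $\varepsilon W \circ W\eta$ is the identity, $\Psi W$ is the cofibre of $W\eta$, which is $W\Theta[1] \simeq \Sigma^{-1}W[2]$. Thus $\Psi[-2]$ and $\Sigma^{-1}$ both take the ordinary category $\U$ to itself, and they agree after composition with $\bU \to \U$. As $\U$ is the homotopy category of $\bU$, they agree on $\U$. Both preserve colimits, so they agree on $\cP(\U)$, and (S4) follows. $\Box$\\

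Suppose that $\mathbf{C}$ is linear over a commutative ring $k$, as happens when $\C$ is the stable category of a $k$-linear Frobenius category. Each scalar gives an endomorphism of the identity functor of $\bU$. By the universal property it extends to $\cS$, compatibly with $R$ and $W$. The ring isomorphisms constructed below are then $k$-linear.

\begin{lemma}\label{compare}
Let $S,S' \in \cS$, and write $H^{p,q} = H^{p,q}(WS,WS')$.
\begin{enumerate}
\item If $H^{n,-n} = 0$ for all $n \geq 0$, then $\cS(S,S') = 0$. In particular, $WS = 0$ implies $S=0$.
\item If $H^{n,-n} = 0$ for all $n \geq 1$, then $W : \cS(S,S') \to \K(WS,WS')$ is injective.
\item If $H^{n+1,-n} = 0$ for all $n \geq 1$, then this map is surjective.
\item If $H^{-n,n} = H^{-n-1,n} = 0$ for all $n \geq 1$, then $R : \cS(S,S') \to \C(RS,RS')$ is bijective.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.}
Put $G_n^j = \cS(S,\Theta^nS'[j])$. We claim that for each $j$ we have $G^j_n = 0$ for $n \gg 0$, while $R$ maps $G^j_n$ bijectively to $\C(RS,R\Theta^nS'[j])$ for $n \ll 0$. If $S = \nu P$ and $S' = \nu Q$, then $G^j_n = \cS(\nu P,\nu(\Sigma^{-n}Q)[n+j])$ and the claim is (S2). By the five lemma the claim passes to shifts, cones and summands in either variable, so it holds in general.

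We have $W\Theta^nS' \cong \Sigma^{-n}WS'[n]$. Applying $\cS(S,-)$ to the triangle (S3) for $\Theta^nS'$ and using the adjunction, we obtain exact sequences
\begin{equation}\label{les}
H^{n+j-1,-n} \longrightarrow G^j_{n+1} \stackrel{\theta_*}{\longrightarrow} G^j_n \longrightarrow H^{n+j,-n} \longrightarrow G^{j+1}_{n+1}.
\end{equation}
For $n=j=0$ the third map is $W$. If $H^{n+j,-n} = 0$ for all $n \geq m$, then $G^j_{n+1} \to G^j_n$ is onto for all $n \geq m$, and so $G^j_m = 0$. Taking $(j,m) = (0,0)$, $(0,1)$ and $(1,1)$ proves (1), (2) and (3), respectively.

Under the hypothesis of (4), the map $\theta_* : G^0_{n+1} \to G^0_n$ is bijective for all $n \leq -1$. Since $R\theta$ is invertible and $R$ is bijective on $G^0_n$ for $n \ll 0$, it is bijective on $G^0_0$. $\Box$\\

We next lift objects along $W$. The vanishing condition is of the kind familiar from obstruction theory (cf.\ \cite{BKS}). The idea is to lift $T$ up to an error term, push the error far to the left, and cut it off.

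\begin{propos}\label{lift}
If $T \in \K$ satisfies $H^{n+2,-n}(T,T) = 0$ for all $n \geq 1$, then $T \cong WS$ for some $S \in \cS$.
\end{propos}

\noindent{\it Proof.}
Let $E_n = \Sigma^{-n}T[n+1]$. For each $n \geq 1$ we construct an object $S_n$ and a triangle
$$E_n \longrightarrow WS_n \longrightarrow T \longrightarrow E_n[1].$$
The last map lies in $H^{n+2,-n}(T,T) = 0$, so any such triangle splits. By (S4) we may take $S_1 = IT$. Given $S_n$, choose a split epimorphism $r : WS_n \to E_n$ with fibre $T$. Let $r' : S_n \to IE_n$ be its adjoint, so that $r = \varepsilon \circ Wr'$, and let $S_{n+1}$ be the fibre of $r'$. The octahedral axiom gives a triangle relating the fibres of $Wr'$, $r$ and $\varepsilon$. By (S4) it reads
$$WS_{n+1} \longrightarrow T \longrightarrow \Sigma^{-1}E_n[2] = E_{n+1}[1] \longrightarrow WS_{n+1}[1],$$
as required.

Now let $T$ be concentrated in degrees $\geq c$, and fix $n$ so large that $E_n$ is concentrated in degrees $<c$. Lemma \ref{silting}, applied to $\nu\,\U$, yields a triangle $L \to S_n \to N \to L[1]$ in which $L$ is an iterated extension of objects $\nu P[-i]$ with $i \geq c$, and $N$ is one with $i<c$. Hence $WL$ and $WN$ may be represented by complexes concentrated in degrees $\geq c$ and $<c$, respectively. Consider the triangle
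$$WL \longrightarrow T \oplus E_n \longrightarrow WN \longrightarrow WL[1].$$
The components $WL \to E_n$ and $T \to WN$ vanish for degree reasons. Therefore the component $u : WL \to T$ is a split epimorphism. Writing $F$ for its fibre, we get $WL \cong T \oplus F$ and $WN \cong F[1] \oplus E_n$.

It follows that $1_F$ factors through a chain map from $WL$, which lies in degrees $\geq c$, to $WN[-1]$, which lies in degrees $\leq c$. Such a chain map factors through a stalk complex in degree $c$. As $\U$ is idempotent complete, $F \cong Q[-c]$ for some $Q \in \U$. The groups $H^{m+1,-m}(WL,Q[-c])$ with $m \geq 1$ vanish for degree reasons. By Lemma \ref{compare}(3), the projection $WL \to Q[-c]$ lifts to a map $L \to \nu Q[-c]$. Its fibre $S$ satisfies $WS \cong T$. $\Box$

\begin{lemma}\label{generate}
If $WS$ is a graded tilting complex, then $\cS = \thick\{\Phi^qS \mid q \in \Z\}$.
\end{lemma}

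\noindent{\it Proof.}
Let $\cS'$ be the right-hand side and let $\T = \add\{\Sigma^qWS \mid q \in \Z\}$. By Lemma \ref{compare}(2),(3), $W$ is fully faithful on $\add\{\Phi^qS \mid q \in \Z\}$. Since idempotents split in $\cS$, each object of $\T$ is the image of an object of $\cS'$.

Let $S_0 \in \cS$. By Lemmas \ref{gradedtilt} and \ref{silting}, $WS_0 \in \T[a] * \cdots * \T[b]$ for some $a, b$. We show that $S_0 \in \cS'$ by induction on the number of factors. If there are none, then $S_0 = 0$ by Lemma \ref{compare}(1). Otherwise there is a triangle
$$WS_1[a] \longrightarrow WS_0 \longrightarrow T_2 \longrightarrow WS_1[a+1]$$
with $S_1 \in \cS'$, $WS_1 \in \T$ and $T_2 \in \T[a+1] * \cdots * \T[b]$. We have $H^{n+1,-n}(WS_1[a],WS_0) = 0$ for $n \geq 1$, because $\Sigma\T = \T$ and $\K(\T,\T[j]) = 0$ for $j>0$. So the first map lifts to a map $S_1[a] \to S_0$. The cone of the lift is sent to $T_2$ by $W$, and lies in $\cS'$ by induction. Hence $S_0 \in \cS'$. $\Box$

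\section{Two extensions of Dugas's Theorem}

As in Theorem \ref{dugas}, our main result has a graded and an ungraded half.

\begin{therm}\label{main}
Let $\C$ be an idempotent complete topological triangulated category, let $U \in \C$, and let $T \in \K = K^b(\gen{U})$.
\begin{enumerate}
\item Suppose that $T$ is a graded tilting complex over $\Lambda = \End_{\tC}(U)$. Then there is an object $V \in \C$ such that
\begin{enumerate}
\item[(i)] $\End_{\tC}(V) \cong \End_{K(\Lambda)}(T)$ as graded rings; and
\item[(ii)] $\thick(V) = \thick(U)$.
\end{enumerate}
In particular, $\End_{\tC}(U)$ and $\End_{\tC}(V)$ are derived equivalent.
\vspace{1mm}
\item Suppose only that the groups $H^{p,q} = H^{p,q}(T,T)$ satisfy
\begin{equation}\label{star}
H^{n,-n} = H^{n+1,-n} = H^{n+2,-n} = 0 = H^{-n,n} = H^{-n-1,n} \quad \mbox{for all } n \geq 1.
\end{equation}
Then there is an object $V \in \thick(U)$ with $\End_{\C}(V) \cong \End_{\K}(T)$. In particular, if $T \in K^b(\add U)$ is a tilting complex over $\End_{\C}(U)$ satisfying \eqref{star}, then $\End_{\C}(U)$ and $\End_{\C}(V)$ are derived equivalent.
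\end{enumerate}
In both parts, if $T$ is concentrated in degrees $-1$ and $0$, one may take for $V$ the cone in $\C$ of its differential.
\end{therm}

\noindent{\it Proof.}
A graded tilting complex satisfies \eqref{star}, by Lemma \ref{gradedtilt}. So in either case Proposition \ref{lift} provides $S \in \cS$ with $WS \cong T$, and we set $V = RS \in \thick(U)$. If $T$ is a two-term complex with differential $d$, we may take for $S$ the cone of $\nu d$. Then $V$ is the cone of $d$.

By \eqref{star} and Lemma \ref{compare}(2)--(4), the two ring homomorphisms
$$\End_{\K}(T) \stackrel{W}{\longleftarrow} \End_{\cS}(S) \stackrel{R}{\longrightarrow} \End_{\C}(V)$$
are bijective. This proves (2).

For (1), recall that $W$ and $R$ intertwine $\Phi$ with $\Sigma$. They therefore induce functors between the orbit categories, and hence homomorphisms of graded rings
$$\bigoplus_{q} \K(T,\Sigma^qT) \longleftarrow \bigoplus_q \cS(S,\Phi^qS) \longrightarrow \bigoplus_q \C(V,\Sigma^qV).$$
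The groups in Lemma \ref{compare}(2)--(4) all have first index $p \neq 0$, so they vanish for each pair $(S,\Phi^qS)$. Both homomorphisms are thus bijective, which is (i). By Lemma \ref{generate}, $\nu U$ lies in the thick subcategory generated by the $\Phi^qS$. Applying $R$ gives $U \in \thick(V)$, which proves (ii). $\Box$

\begin{coro}\label{triangle}
Let $X \stackrel{f}{\to} M' \stackrel{g}{\to} Y \stackrel{h}{\to} \Sigma X$ be a triangle in an idempotent complete topological triangulated category $\C$, and let $M \in \C$.
\begin{enumerate}
\item If $M' \in \gen{M}$ and \eqref{approx} holds, then $\End_{\tC}(M \oplus X)$ and $\End_{\tC}(M \oplus Y)$ are derived equivalent.
\item If $M' \in \add(M)$ and $\C(h,\Sigma^iM) = 0 = \C(\Sigma^iM,h)$ for $i = 0,1$, then $\End_{\C}(M \oplus X)$ and $\End_{\C}(M \oplus Y)$ are derived equivalent.
\end{enumerate}
\end{coro}

\noindent{\it Proof.}
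Let $U = M \oplus X$, and let $T$ be the complex $X \to M \oplus M'$ in degrees $-1$ and $0$ with differential $\binom{0}{f}$. Its cone in $\C$ is $M \oplus Y$. Clearly $T$ generates $K^b(\add U)$ in case (2), and the $\Sigma^qT$ generate $\K$ in case (1). We have $H^{p,q}(T,T) = 0$ for $|p| \geq 2$.

An element of $H^{1,q}(T,T)$ is represented by a map $u : X \to \Sigma^q(M \oplus M')$. It is zero if $u$ factors through $f$, that is, if $u \circ \Sigma^{-1}h = 0$. An element of $H^{-1,q}(T,T)$ is a map $v : M \oplus M' \to \Sigma^qX$ with $\Sigma^qf \circ v = 0$, so that $v$ factors through $\Sigma^{q-1}h$. In case (1), all of these groups therefore vanish.

In case (2), $H^{1,q}$ vanishes when $\C(h,\Sigma^{q+1}M) = 0$, and $H^{-1,q}$ vanishes when $\C(\Sigma^{1-q}M,h) = 0$. Hence $H^{1,0} = H^{-1,0} = 0$, so that $T$ is a tilting complex. Also $H^{1,-1} = H^{-1,1} = 0$, which is all that \eqref{star} asks of a two-term complex. Now apply Theorem \ref{main}. $\Box$\\

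\noindent{\bf Remarks.}
(1) Theorem \ref{dugas} follows from Corollary \ref{triangle}, on using $M''$ in place of $M$ in part (2).

\vspace{1mm}
(2) The lift $S$ in Theorem \ref{main} is unique up to isomorphism. Indeed, an isomorphism between $WS$ and $WS'$ lifts by Lemma \ref{compare}(3), and the lift has zero cone by Lemma \ref{compare}(1). So $V = RS$ depends only on $T$ and on the model of $\C$.

\vspace{1mm}
(3) For dg-algebras over a field, Theorem \ref{main}(1) is in keeping with Keller's theorem that derived equivalences preserve the higher structure of the Hochschild complex \cite{Ke2}. The proof above needs neither a ground field nor a bimodule structure on $T$.

\section{Applications to symmetric algebras}

Over a finite-dimensional algebra, the requirement that $T$ be graded costs nothing. For algebraically closed fields this is known from work of Huisgen-Zimmermann and Saor\'in \cite{HS} and Rouquier \cite{Ro}. We give the argument in order to cover all fields. We use the result of Gordon and Green \cite{GG} that a finite-dimensional $\Z$-graded algebra is local whenever its degree-$0$ part is. It implies that indecomposable graded modules and complexes stay indecomposable when the grading is forgotten, and hence that finitely generated projective modules are gradable.

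\begin{lemma}\label{gradable}
Let $\Lambda$ be a finite-dimensional $\Z$-graded algebra over a field $k$. Any bounded complex $T$ of finitely generated projective $\Lambda$-modules with $\Hom_{K(\Lambda)}(T,T[1]) = 0$ admits a grading.
\end{lemma}

\noindent{\it Proof.}
First let $k$ be algebraically closed. Grade each term $T^n$ in any way. The resulting action of $\mathbb{G}_m$ on the $T^n$ normalizes $G = \prod_n \mathrm{Aut}_{\Lambda}(T^n)$, and $G \rtimes \mathbb{G}_m$ acts by conjugation on the scheme $Z$ of $\Lambda$-linear differentials on $(T^n)_n$. At the given differential $d$, the tangent space of $Z$ is the space of chain maps $T \to T[1]$. The differential of the orbit map $G \to Z$ has as its image the null-homotopic ones. These spaces coincide, so the orbit $Gd$ is open.

Consequently the image in $\mathbb{G}_m$ of the stabilizer of $d$ contains a neighbourhood of $1$, and is all of $\mathbb{G}_m$. A maximal torus of the stabilizer then also maps onto $\mathbb{G}_m$. So the stabilizer has a cocharacter lying over $t \mapsto t^m$ for some $m \geq 1$. Its weight spaces $T_w$ are preserved by $d$ and satisfy $T_w\Lambda_i \subseteq T_{w+mi}$. Placing $T_w$ in degree $\lfloor w/m \rfloor$ gives a grading of $T$.

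For general $k$, we obtain a grading of $T \otimes_k k'$ for some finite extension $k'$, and thus of a direct sum of copies of $T$. The indecomposable graded summands of this complex are indecomposable as ungraded complexes. By the Krull-Schmidt theorem, $T$ is isomorphic to a direct sum of some of them. $\Box$

\begin{therm}\label{closed}
Let $\C$ be an idempotent complete algebraic triangulated category over a field $k$, and suppose that $\End_{\tC}(U)$ is finite-dimensional. Then every $k$-algebra derived equivalent to $\End_{\tC}(U)$ is isomorphic to $\End_{\tC}(V)$ for some $V$ with $\thick(V) = \thick(U)$.
\end{therm}

\noindent{\it Proof.}
Such an algebra is the endomorphism algebra of a tilting complex. Grade this complex by Lemma \ref{gradable} and apply Theorem \ref{main}(1). $\Box$\\

For a finite-dimensional algebra $A$, write $\tilde{K}(A)$ for the orbit category of $K^b(\proj A)$. Its endomorphism algebras are finite-dimensional, and they are symmetric when $A$ is \cite[Proposition 5.1]{Du}.

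\begin{coro}\label{symm}
For any finite-dimensional algebra $A$, and in particular for any symmetric one, the class of algebras $\End_{\tilde{K}(A)}(X)$ with $X \in K^b(\proj A)$ is closed under derived equivalence.
\end{coro}

\noindent{\bf Remark.}
Dugas asks which symmetric algebras have the form $\End_{\tilde{K}(A)}(X)$ with $A$ local and symmetric, and notes the necessary condition that all Cartan numbers be at least $2$ \cite[\S 6]{Du}. By Corollary \ref{symm}, any such condition must hold throughout the derived equivalence class. For example, the Brauer star algebra with three edges and exceptional multiplicity $m \geq 2$ at the centre has Cartan numbers $m$ and $m+1$. But it is derived equivalent to a Brauer line algebra \cite{Ri2}, which has a Cartan number equal to $0$. So it is not of this form.\\

In periodic categories we obtain a similar result for ordinary endomorphism rings, with no finiteness assumption.

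\begin{coro}\label{periodic}
Let $\C$ be idempotent complete and topological, with $\Sigma^d \cong 1_{\C}$ as additive functors for some $d \geq 1$. Suppose that $\C(U,\Sigma^iU) = 0$ whenever $d \nmid i$. Then every ring derived equivalent to $\End_{\C}(U)$ is isomorphic to $\End_{\C}(V)$ for some $V$ that satisfies the same vanishing condition and has $\thick(V) = \thick(U)$.
\end{coro}

\noindent{\it Proof.}
Let $T \in K^b(\add U)$ be a tilting complex over $\End_{\C}(U)$. If $d \nmid q$, then $H^{p,q}(T,T) = 0$ for all $p$. If $d \mid q$, then $\Sigma^qT \cong T$, so $H^{p,q}(T,T) = 0$ for $p \neq 0$. As $U \in \thick(T)$, Lemma \ref{gradedtilt} shows that $T$ is a graded tilting complex. Theorem \ref{main}(1) gives an object $V$ with $\C(V,\Sigma^qV) \cong H^{0,q}(T,T)$ for all $q$, as rings for $q=0$. $\Box$

\begin{coro}\label{hyper}
Let $\mathcal{O} = k[[x_0,\ldots,x_n]]/(w)$ be an isolated hypersurface singularity, with $k$ algebraically closed, and let $\C = \underline{\mathrm{CM}}(\mathcal{O})$.
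\begin{enumerate}
\item The class of endomorphism algebras of rigid objects of $\C$ is closed under derived equivalence.
\item If $n$ is odd and $U \in \C$ is cluster-tilting, then the algebras derived equivalent to $\End_{\C}(U)$ are precisely the endomorphism algebras of the cluster-tilting objects of $\C$.
\end{enumerate}
\end{coro}

\noindent{\it Proof.}
The category $\C$ is algebraic, Hom-finite and Krull-Schmidt, and $\Sigma^2 \cong 1$. For odd $n$ it is $2$-Calabi-Yau and its endomorphism algebras are symmetric (see \cite{BIKR}). So (1) is the case $d=2$ of Corollary \ref{periodic}.

In (2), the resulting rigid object $V$ has as many non-isomorphic indecomposable summands as $U$, since this number is a derived invariant of the endomorphism algebra. In a $2$-Calabi-Yau category such an object is cluster-tilting \cite[Corollary 4.5]{AIR}. The converse is Kortegaard's theorem \cite{Ko} that, in this setting, maximal rigid objects with self-injective endomorphism algebras have derived equivalent endomorphism algebras. $\Box$\\

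When $n$ is odd and $\C$ has at least one but only finitely many basic maximal rigid objects, Corollary \ref{hyper} follows from \cite{Au}, where it is also shown that $V$ can be reached by mutations. We need no such finiteness, but make no claim about mutations.

\section{Examples without a model}

We now show that Theorem \ref{dugas}, and with it Theorem \ref{main}, does not extend to all triangulated categories. We alter the endomorphism ring of $Y$ in one of Dugas's own examples, while leaving the radical of the category untouched. The main point is that the result is still triangulated.

Let $\E$ be an additive category with an automorphism $\Sigma$. A \emph{candidate triangle} is a sequence $X \stackrel{f}{\to} Y \stackrel{g}{\to} Z \stackrel{h}{\to} \Sigma X$ with $gf = 0$, $hg = 0$ and $(\Sigma f)h = 0$. We call it \emph{trivial} if it is isomorphic to a finite direct sum of rotations of triangles $N \stackrel{1}{\to} N \to 0 \to \Sigma N$. The \emph{mapping cone} of a morphism $(a,b,c)$ from $(f,g,h)$ to $(f',g',h')$ is the candidate triangle with maps
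\begin{equation}\label{cone}
\mat{-g}{0}{b}{f'}, \qquad \mat{-h}{0}{c}{g'}, \qquad \mat{-\Sigma f}{0}{\Sigma a}{h'}.
\end{equation}
Homotopic morphisms have isomorphic mapping cones, and a morphism to or from a trivial triangle is null-homotopic \cite[\S 1.3]{Ne2}. By a theorem of Neeman (\cite[Theorem 1.8]{Ne1}, \cite[Proposition 1.4.6]{Ne2}), given (TR1) and (TR2), the axioms (TR3) and (TR4) together are equivalent to the following.
\begin{itemize}
\item[(N)] Each commutative square on the first maps of two distinguished triangles extends to a morphism of triangles whose mapping cone is distinguished.
\end{itemize}

\begin{lemma}\label{gauss}
Suppose that the first map of a candidate triangle $(f,g,h)$ is $\mat{\alpha}{\beta}{\gamma}{\delta} : X_1 \oplus X_2 \to Y_1 \oplus Y_2$ with $\alpha$ invertible. Then the triangle is isomorphic to the direct sum of a trivial one and $X_2 \to Y_2 \to Z \to \Sigma X_2$, whose maps are $\delta - \gamma\alpha^{-1}\beta$ and the corresponding components of $g$ and $h$. The same holds for the other two maps.
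\end{lemma}

\noindent{\it Proof.}
Factor $f = \mat{1}{0}{\gamma\alpha^{-1}}{1} \diag(\alpha,\delta-\gamma\alpha^{-1}\beta) \mat{1}{\alpha^{-1}\beta}{0}{1}$ and use the outer factors to change bases. This does not affect the $Y_2$-component of $g$ or the $\Sigma X_2$-component of $h$. The other components become zero, since $gf = 0$ and $(\Sigma f)h = 0$. $\Box$\\

It follows that in a Krull-Schmidt category every morphism is isomorphic to $\diag(1,\rho)$ with $\rho$ radical. It also follows that every candidate triangle is the sum of a trivial one and one with three radical maps. The last step of the next proof follows \cite{MSS}.

\begin{propos}\label{transfer}
Let $\E$, $\C_0$, $\C_1$ be Krull-Schmidt categories with the same objects, each with an automorphism $\Sigma$. For $i = 0,1$, let $\pi_i : \E \to \C_i$ be a full additive functor which is the identity on objects, commutes with $\Sigma$, and has kernel contained in $\rad \E$. Suppose that $\E$ has an ideal $\fr = \Sigma\fr$ which $\pi_i$ maps bijectively onto $\rad\C_i$ for both $i$.

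If $(\C_0,\Sigma)$ is triangulated, then so is $(\C_1,\Sigma)$. Its distinguished triangles are those isomorphic to $\pi_1\Delta \oplus J$, where $J$ is trivial and $\Delta$ is a candidate triangle with maps in $\fr$ such that $\pi_0\Delta$ is distinguished.
\end{propos}

\noindent{\it Proof.}
Call $\Delta$ \emph{good} if it is as in the statement. We will constantly use that equations between elements of $\fr$ can be tested with either $\pi_i$. Each $\pi_i$ reflects isomorphisms, and $\pi_iu$ is radical if and only if $u$ is. Hence isomorphisms lift to isomorphisms, and each morphism of $\C_i$ lifts to a \emph{normal} morphism of $\E$, by which we mean one isomorphic to $\diag(1,\rho)$ with $\rho \in \fr$. Axiom (TR2) is clear, since rotation in either direction preserves good and trivial triangles.

\vspace{1mm}
{\it Step 1: (TR1).} It is enough to embed $\pi_1\rho$ in a distinguished triangle for $\rho \in \fr$. Embed $\pi_0\rho$ in a distinguished triangle of $\C_0$. Direct summands of distinguished triangles are distinguished. So, by Lemma \ref{gauss} and by lifting isomorphisms, this triangle is $\pi_0\Delta'$, where $\Delta' \cong \Delta \oplus J$ in $\E$ with $\Delta$ good and $J$ trivial. As $\pi_0\rho$ is radical, the first map of $J$ is zero. Thus the first map of $\Delta'$ lies in $\fr$, and so equals $\rho$. Then $\pi_1\Delta'$ is the required triangle.

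\vspace{1mm}
{\it Step 2: the functors $\C_1(N,-)$ and $\C_1(-,N)$ take distinguished triangles to exact sequences.} By rotation and duality, it suffices to consider a good triangle $(f,g,h)$ and a map $u$ in $\E$ with $\pi_1(gu) = 0$, and to show that $\pi_1u$ factors through $\pi_1f$. Since $gu \in \fr$, we have $gu = 0$. Hence $\pi_0u = \pi_0(fv)$ for some $v$. In particular $u$ is radical, so we could have chosen the lift $u$ of $\pi_1u$ in $\fr$. With that choice, $\pi_0u = \pi_0(fv)$ gives $u = fv$.

\vspace{1mm}
{\it Step 3: (N) for $\pi_1\Delta$ and $\pi_1\Delta'$, with $\Delta = (f,g,h)$ and $\Delta' = (f',g',h')$ good.} Lift the two given maps to normal morphisms $a$ and $b$. Then $bf = f'a$, since both sides lie in $\fr$. Apply (N) in $\C_0$ to $(\pi_0a,\pi_0b)$, and lift the resulting third map to a normal morphism $c$. The other two squares commute in $\E$ for the same reason. So $(a,b,c) : \Delta \to \Delta'$ is a morphism, whose mapping cone $\nabla$ has distinguished image under $\pi_0$.

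Change bases so that each of $a,b,c$ has the form $\diag(1,\rho)$ with $\rho \in \fr$. The maps of $\Delta$ and $\Delta'$ stay in the ideal $\fr$. Now all blocks of the matrices \eqref{cone} lie in $\fr$, except for one identity block in each matrix, and these three blocks involve six different summands. Three applications of Lemma \ref{gauss} give $\nabla \cong \Delta'' \oplus J$, where $J$ is trivial and $\Delta''$ has its maps in $\fr$. The triangle $\pi_0\Delta''$ is a summand of $\pi_0\nabla$, so $\Delta''$ is good. Hence $\pi_1\nabla$ is distinguished.

\vspace{1mm}
{\it Step 4: (N) in general.} A commutative square from $\pi_1\Delta \oplus J$ to $\pi_1\Delta' \oplus J'$ has four components. Extend the component from $\pi_1\Delta$ to $\pi_1\Delta'$ to a morphism $\varphi$ as in Step 3. The other three have trivial source or target, and they extend as well. The only cases that are not immediate are those with source $N \to 0 \to \Sigma N \to \Sigma N$ or target $0 \to N \to N \to 0$, and these are covered by Step 2. These three extensions are null-homotopic. So the mapping cone of the whole morphism is isomorphic to the sum of the mapping cone of $\varphi$ and a trivial triangle. $\Box$

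\begin{therm}\label{counter}
There is a Krull-Schmidt triangulated category containing a triangle $X \to M' \to Y \to \Sigma X$, with $M' \in \gen{M}$ and satisfying \eqref{approx}, for which neither conclusion of Theorem \ref{dugas} holds (with $M'' = M'$ in the second). The category can be chosen to have any one of the following properties:
\begin{enumerate}
\item[(a)] its morphism groups are finite $p$-groups, for a given prime $p$;
\item[(b)] it is linear over a given field $k$;
\item[(c)] it is linear and Hom-finite over a rational function field in two variables over $\mathbb{F}_p$.
\end{enumerate}
\end{therm}

\noindent{\it Proof.}
We start with a field $L$ and a ring $B$ with a square-zero ideal $L\epsilon$, such that $B/L\epsilon = L$ and $B$ acts on both sides of $L\epsilon$ through the quotient map $b \mapsto \bar{b}$. For (a), take $L = \mathbb{F}_p$, $B = \Z/p^2$ and $\epsilon = p$. For (b), take $L = k(s,t)$ and $B = L \oplus L\epsilon$, with product
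$$(a+a'\epsilon)(b+b'\epsilon) = ab + \Big(ab' + a'b + \frac{\partial a}{\partial s}\frac{\partial b}{\partial t}\Big)\epsilon.$$
The Leibniz rule shows that $B$ is an associative $k$-algebra, and $st - ts = \epsilon$ in $B$. For (c), take the same ring with $k = \mathbb{F}_p$. It is a finite-dimensional algebra over $\mathbb{F}_p(s^p,t^p)$.

\vspace{1mm}
{\it The triangle.} Let $A = L[x]/(x^3)$ and $\C_0 = K^b(\proj A)$. As in \cite[\S 6, Example 1]{Du}, let
$$M = A, \qquad X = [A \stackrel{x}{\to} A], \qquad Y = [A \stackrel{x^2}{\to} A], \qquad M' = A \oplus \Sigma A,$$
with $X$ and $Y$ in degrees $-1$ and $0$. The map $f = \binom{x^2}{1} : X \to M'$ has cone $Y$, and the next map in the triangle is $g = (1,\ x)$ up to signs. The components of $f$ span the maps from $X$ to shifts of $A$. Those of $g$ generate the $A$-modules $H^0(Y) = A/(x^2)$ and $H^{-1}(Y) = xA$. So \eqref{approx} holds. The shifts of $M$, $X$ and $Y$ are indecomposable and pairwise non-isomorphic, and their endomorphism rings have residue field $L$. In particular $f$, $g$ and $h$ are radical.

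Since $A$ is symmetric, $\C_0$ is $0$-Calabi-Yau. That is, there are linear forms $\mathrm{tr}$ on its endomorphism rings with $\mathrm{tr}(uv) = \mathrm{tr}(vu)$, for which the pairings $(u,v) \mapsto \mathrm{tr}(uv)$ are perfect. Let $\delta \in \End(Y)$ be the element such that $w \mapsto \mathrm{tr}(\delta w)$ is the residue map $\End(Y) \to L$. Then $\delta \neq 0$, and the composite of $\delta$ with any radical morphism, on either side, is zero. Multiplication by $x$ is a nonzero radical endomorphism of $Y$, so $\delta$ is not invertible and is itself radical.

\vspace{1mm}
{\it The category.} Choose representatives of the indecomposable objects of $\C_0$, forming a $\Sigma$-stable set that contains $M$, $X$ and $Y$. We may regard $\C_0$ as the category of finite tuples of these, with matrices as morphisms. Define $\E$ in the same way from
$$\E(Z,Z) = B \oplus \rad\C_0(Z,Z) \quad \mbox{if } Z = \Sigma^iY \mbox{ for some } i,$$
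and $\E(Z,Z') = \C_0(Z,Z')$ for all other pairs of representatives. Elements of $B$ are composed in $B$. The composite of $b \in B$ with a radical morphism $u$, on either side, is $\bar{b}u$. All other composites are as in $\C_0$. This composition is associative, and $\Sigma$ extends to $\E$ by the identity on $B$.

Let $\pi_0 : \E \to \C_0$ be induced by $B \to L$, and let $\fr$ be the copy of $\rad\C_0$ in $\E$. The endomorphisms $\lambda\epsilon - \lambda\Sigma^i\delta$ of the $\Sigma^iY$, for $\lambda \in L$, are stable under $B$ and annihilated by $\fr$. They therefore define a $\Sigma$-stable ideal $\mathfrak{j}$, and $\rad\E = \mathfrak{j} \oplus \fr$. Put $\C_1 = \E/\mathfrak{j}$. The endomorphism rings of our representatives are still local, so Proposition \ref{transfer} makes $\C_1$ a Krull-Schmidt triangulated category. It has property (a), (b) or (c), according to the choice of $B$.

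Our triangle is distinguished in $\C_1$. It still satisfies \eqref{approx}, which concerns only composites of radical maps. The full subcategory on the shifts of $M$ and $X$ is unchanged. On the other hand $B$ embeds in $\End_{\C_1}(Y)$, because $\delta \neq 0$.

\vspace{1mm}
{\it The two rings.} Let $(\Lambda,\Gamma)$ be either
$$(\End_{\tC_1}(M \oplus X),\ \End_{\tC_1}(M \oplus Y)) \quad \mbox{or} \quad (\End_{\C_1}(M' \oplus X),\ \End_{\C_1}(M' \oplus Y)).$$
Then $\Lambda$ is a finite-dimensional $L$-algebra whose simple modules all have endomorphism ring $L$. Suppose that $\Gamma$ is derived equivalent to $\Lambda$, merely as a ring. Being the endomorphism ring of a tilting complex over $\Lambda$, it acquires the structure of a finite-dimensional $L$-algebra that is $L$-linearly derived equivalent to $\Lambda$. In case (a) this is already absurd, since $p \cdot 1_Y \neq 0$.

In cases (b) and (c), consider the Euler pairing between the Grothendieck groups of perfect complexes and of bounded complexes of finite-dimensional modules. In the standard bases its matrix is diagonal, and the entries are the $L$-dimensions of the endomorphism rings of the simple modules. The pairing is unimodular for $\Lambda$, and hence for $\Gamma$. Therefore the centre of $\Gamma$ maps onto the endomorphism ring of each simple $\Gamma$-module.

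Apply this to the simple module defined by the surjection $\Gamma \to L$ that takes the $(Y,Y)$-entry modulo radical morphisms. We find a central element of $\Gamma$ whose $(Y,Y)$-entry is $s + n$, where $s \in B$ and $n$ is a sum of radical morphisms. The element $t \in B$ commutes with $n$. Hence $0 = (s+n)t - t(s+n) = \epsilon$, a contradiction. $\Box$\\

By Corollary \ref{triangle}, none of the categories $\C_1$ is topological. Triangulated categories without models were first found in \cite{MSS}, and over fields of characteristic zero in \cite{RV}. For recent examples see \cite{DM,HL,Zh}. What is particular to the present ones is that the lack of a model is detected by derived equivalence. Our construction depends on the residue field $L$ having a nontrivial square-zero extension, and so it does not settle the following.

\vspace{3mm}
\noindent{\bf Problem.} Does Theorem \ref{dugas} hold in every Hom-finite Krull-Schmidt triangulated category over an algebraically closed field?

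\section{Consequences for differential graded algebras}

Dugas asks whether the derived equivalences between cohomology rings given by his theorem reflect a deeper equivalence between the underlying dg-algebras \cite[\S 7]{Du}. For his triangles, Pan, Peng and Zhang show that the dg-algebras are derived equivalent \cite{PPZ}. In general, the cohomology rings of two given dg-algebras do not decide whether they are derived equivalent (see \cite{ML}). However, if only one of the two dg-algebras is prescribed, a suitable second one always exists.

\begin{coro}\label{dg}
Let $\mathbf{A}$ be a dg-algebra and $T$ a graded tilting complex over $H^*(\mathbf{A})$. Then there is a dg-algebra $\mathbf{B}$, derived equivalent to $\mathbf{A}$, with $H^*(\mathbf{B}) \cong \End(T)$ as graded rings. If $\mathbf{A}$ is defined over a field and $H^*(\mathbf{A})$ is finite-dimensional, then every algebra derived equivalent to $H^*(\mathbf{A})$ is the cohomology of a dg-algebra derived equivalent to $\mathbf{A}$.
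\end{coro}

\noindent{\it Proof.}
Apply Theorem \ref{main}(1) or Theorem \ref{closed} to $U = \mathbf{A}$ in the category of perfect dg-modules, and let $\mathbf{B} = \mathrm{RHom}_{\mathbf{A}}(V,V)$. As $V$ is a compact generator, $\mathbf{B}$ is derived equivalent to $\mathbf{A}$ by \cite{Ke1}. $\Box$\\

The equivalence of the dg-algebras and the equivalence of their cohomology rings have a common source. Write $\cS_U$ for the category attached to $U$ in the proof of Proposition \ref{deform}.

\begin{propos}
In the situation of Theorem \ref{main}(1) there is a diagram of triangle functors, commutative up to isomorphism,
$$\begin{array}{ccccc}
\thick(V) & \stackrel{R}{\longleftarrow} & \cS_V & \stackrel{W}{\longrightarrow} & K^b(\gen{V}) \\[1mm]
\| & & \downarrow & & \downarrow \\
\thick(U) & \stackrel{R}{\longleftarrow} & \cS_U & \stackrel{W}{\longrightarrow} & K^b(\gen{U})
\end{array}$$
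whose vertical arrows are equivalences, the right-hand one sending $V$ to $T$.
\end{propos}

\noindent{\it Proof.}
Let $S$ be the lift of $T$. Let $\mathbf{T} \subseteq \cP(\bU)$ and $\mathbf{V} \subseteq \mathbf{C}$ be the full subcategories on $\add\{\Phi^qS \mid q \in \Z\}$ and on $\gen{V}$. For $S_1,S_2 \in \mathbf{T}$, Lemma \ref{compare} shows that $\cS_U(S_1,S_2[j])$ vanishes for $j>0$, and that $R$ is bijective on it for $j \leq 0$. So $R : \mathbf{T} \to \mathbf{V}$ is an equivalence, and the mapping spectra of $\mathbf{T}$ are connective.

An inverse of this equivalence extends to a colimit-preserving functor $F : \cP(\mathbf{V}) \to \cP(\bU)$. It preserves the mapping spectra between the compact generators $\nu P$, and takes these objects to compact generators by Lemma \ref{generate}. Hence $F$ is an equivalence.

The restriction of $WF$ to $\mathbf{V}$ has image $\add\{\Sigma^qT \mid q \in \Z\}$, whose mapping spectra are concentrated in degree $0$. It therefore factors through the homotopy category $\gen{V}$, on which it is fully faithful by Lemma \ref{compare}. In the same way as before, it extends to an equivalence $\cP(\gen{V}) \to \cP(\U)$. Both squares commute on $\mathbf{V}$, and so they commute by the universal property. It remains to restrict to compact objects. $\Box$

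\end{document}
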